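# Critical phase away from the self-dual line in periodically kicked quasiperiodic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of the periodically kicked Aubry-André model find multifractal states at low driving frequency, but disagree on whether these states survive in the thermodynamic limit. We prove that a critical phase, with singular continuous quasienergy spectrum, exists on the infinite lattice for a set of kick parameters of positive area. For Diophantine modulation wave numbers α close to 1/2, this set fills all but a vanishing fraction of the square π/2 < λ, 2T < π, where λ is the kick strength and T the period. For α close to 1/3, we prove that critical states at the sides of the spectrum coexist with extended or localized states in the middle. The middle states can be extended for λ > 2T and localized for λ < 2T, which reverses the Aubry-André criterion. The critical states arise from real poles of a weighted Green's function, which play the role of hopping zeros and are held on the real axis by symmetry.

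## I. Introduction

The Aubry-André (AA) model is the standard example of a localization transition in one dimension [1]. Its critical states occur only at the self-dual point. Critical phases of finite extent are known in the extended Harper model [2], in mosaic and unbounded-potential models [3,4], and in certain quantum walks [5]. These models have an explicit finite transfer matrix, and criticality is tied to an exact duality or to zeros or singularities of their coefficients. For more general chains, a renormalization picture based on commensurate approximants has been proposed [6].

Applying the potential in periodic pulses gives the kicked AA model [7], which is equivalent to the kicked Harper model [8]. Zhang, Zhou, Hu and Chen [9] found numerically that the transition at λ = 2T gives way at low frequency to a mixed spectrum. Multifractal states occupy its sides, and extended or localized states its middle. An extended multifractal regime had been suggested earlier [10], and signatures of one were seen with cold atoms [11]. However, computations on very large lattices found that the multifractal fraction eventually decays [12,13]. On that basis, Ref. [11] expected multifractality to persist only on a parameter set of measure zero. To our knowledge, no proof has been given in either direction. The Floquet operator has infinite range and no visible hopping zeros, and the parameters of interest are not small.

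In this work we decide the question for wave numbers near 1/2 and 1/3. We give a criterion, stated in terms of one commensurate determinant, which implies singular continuous spectrum at nearby irrational α. It yields a critical phase of positive area, and it establishes on the infinite lattice both types of mixed spectrum reported in Ref. [9].

Several ingredients come from earlier work. Complex phases are used as in Avila's global theory [14]. Our transfer matrix is a version of the center cocycles of Ge and Jitomirskaya and of Li, Wang, You and Zhou [15]. Perturbing around a rational α follows Ref. [16], and the small-divisor analysis follows Ref. [17]. The counting of states by duality is taken from Ref. [18]. Obstructions from hopping zeros appear in Refs. [2,3], and Ref. [3] also relates critical states heuristically to percolating phase-space orbits. The new step is to construct the analogue of these zeros for the Floquet operator and to show that it controls the spectral type.

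Section II defines the model and states the criterion. Sections III and IV apply it near α = 1/2 and α = 1/3, and Sec. V is a summary. The appendices contain the proofs.

## II. Model and method

We consider the noninteracting model on $\ell^2(\mathbb Z)$,

$$H=-\sum_j(\hat c_j^\dagger \hat c_{j+1}+\text{H.c.})+\lambda\sum_n\delta(t-nT)\sum_j\cos(2\pi\alpha j+\phi)\,\hat n_j .$$

Set $a=2T$, $b=\lambda$, $\omega=2\pi\alpha$ and $\hat x=\phi+\omega j$. Let $S=e^{i\hat p}$ be the shift, $(S\psi)_j=\psi_{j+1}$. After shifting $\phi$ by $\pi$ and conjugating by half a kick, the Floquet operator is

$$U(\phi)=e^{\frac{ib}{2}\cos\hat x}\,e^{ia\cos\hat p}\,e^{\frac{ib}{2}\cos\hat x}.\tag{1}$$

It satisfies $U^{\mathsf T}=U$, $\overline{U(\phi)}=U(\bar\phi)^{-1}$ and $U(\phi+\omega)=SU(\phi)S^{-1}$. The reflection $j\to-j$ maps $U(\phi)$ to $U(-\phi)$. We write $K=U-e^{i\theta}$, where $\theta$ is the quasienergy, and $z=(\theta,a,b)$.

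The density of states $N$ is the $\phi$-average of the spectral measure of site 0. Averaging its absolutely continuous, singular continuous and pure point parts separately gives

$$N=N_{\rm ac}+N_{\rm sc}+N_{\rm pp}.$$

These measures count extended, critical and localized states. They are even in $\theta$, since $(\hat x,\hat p)\to(\hat x+\pi,\hat p+\pi)$ maps $U$ to $U^{-1}$. The measure $N$ is weakly continuous in $(\alpha,a,b)$.

A wave $e^{ikj}g(\phi+\omega j)$ solves $K\psi=0$ exactly when the Fourier coefficients of $g$ form an eigenvector of the dual operator $\hat U(k)$. This is Eq. (1) with $\hat x$ and $\hat p$ exchanged and with phase $k$. It has the same symmetries and the same $N$. A product of half kicks conjugates it to the model with $a\leftrightarrow b$.

At $\alpha=1/q$, Bloch's theorem reduces $K$ to a $q\times q$ matrix. Its determinant $D(X,P;z)$ is entire, even and $2\pi$-periodic in each of $X=qx$ and $P=qp$. For nearby $\alpha$, put $h=q\omega-2\pi$. We call $\alpha\ne1/q$ *admissible* if

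$$\operatorname{dist}(mh,2\pi\mathbb Z)\ge|h/m|^3\qquad\text{for all integers }m\neq0.\tag{2}$$

Admissible numbers have Lebesgue density one at $1/q$. They include $1/q+1/[q(n+\tfrac{\sqrt5-1}{2})]$ for all large $n$.

A real, even, analytic function $\kappa(X)=\sum_m\kappa_me^{imX}$ is called *nearly straight* if

$$\sum_{m\ne0}|m\kappa_m|<\tfrac1{10}|\sin\kappa_0|.$$

We use two conditions on $D$ at a real point $z_0=(\theta_0,a_0,b_0)$. In both, $\kappa$ and $\chi$ are nearly straight, and $D_1$ is analytic and nonzero on the real torus.

**(O) Open orbits.** $D=[\cos P-\cos\kappa(X)]\,D_1$, and $\partial_\theta D\neq0$ on the real zero set.

**(G) Grid.** $D=[\cos P-\cos\kappa(X)]\,[\cos X-\cos\chi(P)]\,D_1$, and $\partial_\theta D\ne0$ at the crossings of the lines. Moreover, $-1$ is not an eigenvalue of any Bloch matrix of $U$, and

$$|\partial_a\bar\kappa|>|\partial_\theta\bar\kappa|,\qquad|\partial_b\bar\chi|>|\partial_\theta\bar\chi|.\tag{3}$$

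To define $\bar\kappa(z)$, fix a small $\operatorname{Im}X>0$, continue the simple root $P=\kappa(X;z)$ to $z$ near $z_0$, and average over $\operatorname{Re}X$. The function $\bar\chi(z)$ is defined in the same way with $X$ and $P$ exchanged. Both are real for real $z$, by reflection symmetry. We write $\langle\cdot\rangle$ for such averages.

**Proposition.** *Assume (O) or (G). There are an interval $I$ centered at $\theta_0$, a square $B$ centered at $(a_0,b_0)$ and $c>0$ such that, for all admissible $\alpha$ close enough to $1/q$, we have $N(I)\ge c$ on $B$ and the following holds.*

*(i) Under (G),*

$$\int_B\,[N(I)-N_{\rm sc}(I)]\,da\,db\le e^{-c/|h|}.\tag{4}$$

*The same bound holds with $a\leftrightarrow b$.*

*(ii) Under (O), $N(I)-N_{\rm ac}(I)\to0$ uniformly on $B$ as $h\to0$. With $a\leftrightarrow b$, the same holds with $N_{\rm ac}$ replaced by the weight of exponentially decaying eigenstates.*

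The proof is given in Appendices A–D.

## III. Critical phase near α = 1/2

For $q=2$, the Bloch matrix of $U$ has determinant one and trace $2\cos(a\cos p)\cos(b\cos x)$. Hence

$$D=2e^{i\theta}\,[\cos\theta-\cos(a\cos p)\cos(b\cos x)].\tag{5}$$

Let $\pi/2<a,b<\pi$ and $\theta_0=\pi/2$. Then $D$ factorizes, and its real zeros are the simple straight lines

$$P=\pm2\arccos\frac{\pi}{2a},\qquad X=\pm2\arccos\frac{\pi}{2b}.$$

On these lines $\partial_\theta D\ne0$. Equation (5) also shows that $\theta=\pi$ is never an eigenphase. It remains to check Eq. (3).

To first order in $\theta-\pi/2$, the horizontal line obeys $a\cos p=\pi/2+(\theta-\pi/2)\sec(b\cos x)$. Therefore

$$\frac{\partial_\theta\bar\kappa}{\partial_a\bar\kappa}=-\frac{2a}{\pi}\langle\sec(b\cos x)\rangle .$$

We insert the expansion $\sec\zeta=\sum_{n\ge0}(-1)^n2\zeta_n/(\zeta_n^2-\zeta^2)$, where $\zeta_n=(n+\frac12)\pi$. The ellipse traced by $b\cos x$ encloses only the poles $\pm\zeta_0$, whose term averages to zero. The other terms give

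$$\langle\sec(b\cos x)\rangle=2\sum_{n\ge1}\frac{(-1)^n}{\sqrt{\zeta_n^2-b^2}}.$$

This alternating series is bounded in modulus by the modulus of the sum of its first three terms, which increases with $b$. At $b=\pi$ the bound is

$$\frac2\pi\left(1.25^{-1/2}-5.25^{-1/2}+11.25^{-1/2}\right)<0.49.$$

Since $2a/\pi<2$, the first inequality in Eq. (3) holds. The second follows by exchanging $a$ and $b$. Thus (G) holds throughout the square. Applying the Proposition to a finite cover gives our first result.

**Theorem 1.** *Let $\mathcal K$ be a compact subset of the square $\pi/2<2T,\lambda<\pi$. There are an interval $I$ centered at $\pi/2$ and $c>0$ such that, for all admissible $\alpha$ close enough to $1/2$, we have $N(I)\ge c$ on $\mathcal K$ and*

$$\int_{\mathcal K}[N(I)-N_{\rm sc}(I)]\,da\,db\le e^{-c/|h|}.$$

By Markov's inequality, outside a parameter set of area at most $e^{-c/(2|h|)}$, the fraction of critical states in $I$ satisfies

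$$N_{\rm sc}(I)/N(I)\ge1-c^{-1}e^{-c/(2|h|)}.$$

By ergodicity, singular continuous spectrum is then present for almost every $\phi$. For these $\alpha$, criticality is therefore not confined to a parameter set of measure zero. The square contains both low-frequency points $(T,\lambda)=(1.5,1.6)$ and $(0.8,3)$ examined in Ref. [9], although that work used the golden mean for $\alpha$.

## IV. Coexistence of critical states with extended or localized states

For $q=3$ we have $\det U=1$ and $\operatorname{tr}U=3f_a(p)f_b(x)$, where

$$f_c(x)=\frac13\sum_{l=0}^2e^{ic\cos(x+2\pi l/3)}=u_c-iv_c,$$

$$u_c=J_0(c)-2J_6(c)\cos2X+\cdots,\qquad v_c=2J_3(c)\cos X-2J_9(c)\cos3X+\cdots .$$

On the real torus, $D=-6ie^{3iθ/2}F$ with

$$F=\tfrac13\sin\tfrac{3\theta}2-\operatorname{Im}\big(e^{i\theta/2}f_af_b\big).\tag{6}$$

At $a_*=4\pi/(3\sqrt3)\approx2.418$, the function $f_a$ vanishes on $P=\pm\pi/2$. These lines then belong to the zero set at both $\theta=0$ and $\theta=2\pi/3$. In Appendix E we show, for $b=2.3$ and $b=2.5$, that (O) holds at $\theta=0$ and (G) holds at $\theta=2\pi/3$. The Proposition then gives our second result.

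**Theorem 2.** *Let $b_*=2.3$ or $2.5$. There are a square $B$ centered at $(2T,\lambda)=(a_*,b_*)$, disjoint intervals $I_0\ni0$ and $I_1\ni2\pi/3$, and $c>0$ with the following properties as admissible $\alpha\to1/3$.*

*(a) $N(I_0)\ge c$ and $N(I_1)\ge c$ on $B$.*

*(b) $N_{\rm ac}(I_0)/N(I_0)\to1$ uniformly on $B$.*

*(c) Equation (4) holds for $I_1$ and for $-I_1$.*

*On the mirror image of $B$ under $2T\leftrightarrow\lambda$, the same statements hold with $N_{\rm pp}$ in place of $N_{\rm ac}$.*

For most parameters in $B$, extended states in the middle of the spectrum thus coexist with critical states on both sides. In the mirror square, the middle states are localized. These are the two arrangements that Ref. [9] describes by extended-to-multifractal and localized-to-multifractal edges.

The choice $b_*=2.5$ gives extended states with $\lambda>2T$, and its mirror image gives localized states with $\lambda<2T$. At low frequency, the side of the self-dual line therefore does not determine the nature of the middle states.

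## V. Summary

We have proved that the kicked AA model has singular continuous spectrum on a positive-area set of kick parameters, for admissible α near 1/2 and 1/3. Near 1/3 it coexists with absolutely continuous or pure point spectrum, and the AA criterion can be reversed. All statements concern the infinite lattice.

We have not estimated how close α must be to the rational value. The theorems therefore make no claim for the golden mean, and they do not contradict the computations of Refs. [12,13] at other wave numbers. We have established spectral types in quasienergy windows, but not the positions of the edges between them or the multifractal exponents. The interacting model is not treated.

## Appendix A: Complex shifts and the transfer matrix

Expand $K=\sum K_{mn}e^{im\hat x}e^{in\hat p}$, and let $\tau$ denote the constant term of such a series. We say that $K$ is *invertible at* $(s,t)$ if it is invertible for all real $\phi$ after the shift $(\hat x,\hat p)\to(\hat x+is,\hat p+it)$. Equivalently, $K(\phi+is)$ is invertible on $\ell^2_t=\{\psi:e^{tj}\psi_j\in\ell^2\}$.

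Invertibility is open in $(s,t)$, so by Cauchy's estimates the shifted inverse has exponentially decaying coefficients. The product of absolutely convergent series is continuous in $\alpha$. Hence invertibility is also open in $(\alpha,z)$, and the inverse is continuous in $\alpha$ and holomorphic in $z$.

At rational $\alpha$, invertibility means that $D\neq0$ on the shifted torus, and $\tau(K^{-1}\partial_tK)$ is a winding number of $D$. By continuity, this number is a locally constant integer for all $\alpha$.

Fix a small $s>0$. Let $\mathcal S$ be the strip $|\operatorname{Im}\phi-s|\le0.9s$ under (G), and $|\operatorname{Im}\phi|\le0.9s$ under (O). Since $|\kappa'|,|\chi'|<1/10$, for $x$ near $\mathcal S$ the only zeros of $D$ with $|\operatorname{Im}p|\le s$ are $P=\pm\kappa(X)$, and they lie in the interior. So $K$ is invertible at $(\operatorname{Im}\phi,\pm s)$, with winding $\pm1$, for $\phi$ near $\mathcal S$ and $(\alpha,z)$ near $(1/q,z_0)$. Under (G) the same holds for the dual operator, and $K$ is invertible at all four points $(\pm s,\pm s)$.

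Let $G_\pm(\phi)$ be the inverses on $\ell^2_{\pm s}$, so that $G_-=G_+^{\mathsf T}$. Let $\Pi$ project on the sites $j\ge0$, and define

$$\Gamma=G_--G_+,\qquad W(\psi,\psi')=\psi^{\mathsf T}[K,\Pi]\psi'.$$

Both are antisymmetric. Let $E(\phi)$ be the space of solutions of $K\psi=0$ in $\mathcal H=\ell_s^2+\ell^2_{-s}$.

**Lemma 1.** *The space $E(\phi)$ has dimension two, and $W$ is nondegenerate on it. For any basis,*

$$\Gamma=\frac{\psi\psi'^{\mathsf T}-\psi'\psi^{\mathsf T}}{W(\psi',\psi)}.\tag{A1}$$

*Proof.* For $\psi\in E$ we have $[K,\Pi]\psi=K\Pi\psi=-K(1-\Pi)\psi$. Applying $G_-$ to the second expression and $G_+$ to the third gives

$$\psi=\Gamma[K,\Pi]\psi.\tag{A2}$$

Since $K\Gamma=0$, the operator $\Gamma[K,\Pi]$ is a projection of $\mathcal H$ onto $E$. It is trace class, because $[K,\Pi]_{jl}$ decays faster than any exponential in $|j|+|l|$. Its trace is an integer that is continuous in $\phi$. Averaging over $\operatorname{Re}\phi$ turns the trace into $\sum_l l\,\langle\Gamma_{l0}K_{0l}\rangle$. This is the difference of the two windings, namely 2. Finally, $\Gamma$ is antisymmetric with range $E$, so it is a multiple of the numerator in Eq. (A1). Equation (A2) fixes the factor and shows that $W\ne0$. ∎

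Moving the cut by one site changes $W$ by $\psi^{\mathsf T}[K,|0\rangle\langle0|]\psi'$, which vanishes for solutions. A frame $\Psi(\phi)$ of $E(\phi)$ with Wronskian one therefore defines a transfer matrix $M\in SL(2,\mathbb C)$ by

$$S\Psi(\phi)=\Psi(\phi+\omega)M(\phi).$$

At $\alpha=1/q$ we take the two Bloch waves as the frame. They can be chosen periodic in $\phi$ and holomorphic in $(\phi,z)$, since holomorphic line bundles on an annulus times a ball are trivial. For nearby $\alpha$ we apply the projection $\Gamma[K,\Pi]$ and normalize. The $q$-step matrix, which advances $\phi$ by $h$, then satisfies

$$M_q(\phi)=\Lambda\big(\kappa(q\phi;z)\big)+o(1),\qquad\Lambda(\kappa)=\operatorname{diag}(e^{i\kappa},e^{-i\kappa}).\tag{A3}$$

Here $o(1)$ refers to $h\to0$. It is uniform near $\mathcal S$ and on a complex ball $|z-z_0|\le\delta$.

By a *Bloch pair* we mean a basis $e^{\pm ikj}g_\pm(\phi+\omega j)$ of $E(\phi)$ with the following properties: $g_\pm$ are periodic and analytic near the center line of $\mathcal S$, the number $k$ is real, and $2k\notin\omega\mathbb Z+2\pi\mathbb Z$.

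## Appendix B: Real poles and singular continuous spectrum

Assume (G), with $\alpha$ irrational and $z$ real. Let $G_{\sigma\sigma'}$ be the Fourier series of the inverse at $(\sigma s,\sigma's)$, written in the unshifted variables. We first show that

$$\Xi=\sum_{\sigma,\sigma'=\pm}\sigma\sigma'G_{\sigma\sigma'}\neq0.\tag{B1}$$

By continuity it suffices to check this at $(1/q,z_0)$. There, $\tau(\sin q\hat x\,\sin q\hat p\;G_{\sigma\sigma'})$ is a fixed nonzero multiple of the average of $\sin X\sin P\,\partial_\theta D/D$ over the shifted torus. This average does not depend on $s$. Let $F_1,F_2$ be the two bracketed factors in (G). As $s\to0$, the Sokhotski–Plemelj formula gives

$$\sum_{\sigma,\sigma'}\frac{\sigma\sigma'}{F_1F_2}\to(2\pi i)^2\operatorname{sgn}(\sin X\sin P)\,\delta(F_1)\,\delta(F_2).$$

The four crossings are transversal and related by reflections. They contribute equal amounts proportional to $\partial_\theta D/D_1\ne0$, which proves Eq. (B1).

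**Lemma 2.** *Suppose the dual operator has a Bloch pair at $\theta$. Then there is no measurable family of positive semidefinite matrices $\rho(\phi)$, with $\phi$ real, such that almost everywhere*

$$K\rho=0,\qquad\rho(\phi+\omega)=S\rho(\phi)S^{-1},\qquad\operatorname{rank}\rho\ge2,$$

*and $\rho_{00}\in L^1$.*

*Proof.* Apply Eq. (A1) to the dual Bloch pair, whose Wronskian is shift invariant and hence constant. As Fourier series,

$$G_{++}-G_{-+}=\sum_\pm g_\pm(\hat p)\sum_{m\in\mathbb Z}e^{im(\hat x\pm k)}\,\tilde g_\pm(\hat p),$$

where $g_\pm$ and $\tilde g_\pm\propto g_\mp$ are analytic near $\operatorname{Im}p=s$. Let $A$ consist of the terms of $G_{++}$ with $m<0$ and the terms of $G_{-+}$ with $m\ge0$. Then $A$ is analytic for $|\operatorname{Im}\phi|\le s$, and

$$G_+(\phi)=A(\phi)+\sum_\pm g_\pm(\hat p)\,\frac1{1-e^{i(\hat x\pm k)}}\,\tilde g_\pm(\hat p)\tag{B2}$$

equals $G_{++}$ above the real axis and $G_{-+}$ below it. Since $k$ is real, Eq. (B2) continues the inverse analytically to $0<|\operatorname{Im}\phi|\le s$. The continued matrix $\Gamma=G_+^{\mathsf T}-G_+$ has rank at most two above the axis, because its $3\times3$ minors vanish at $\operatorname{Im}\phi=s$.

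For almost every real $\phi$, the denominators at site $l$ exceed $c_\phi/(1+l^2)$ in modulus. So Eq. (B2) has a boundary value, which satisfies $G_+K=KG_+=1$ and

$$|G_+(\phi)_{jl}|\le C_\phi(1+j^2)\,e^{-s(j-l)-\eta|j-l|}$$

for some $\eta>0$. The derivation of Eq. (A2) then applies to every polynomially bounded solution.

Suppose that $\rho$ exists. Its columns are polynomially bounded for almost every $\phi$, since $\rho_{jj}(\phi)=\rho_{00}(\phi+j\omega)$ and $\rho_{00}\in L^1$. By Eq. (A2) they lie in the range of $\Gamma$. Hence $\rho=\psi\psi^\dagger+\psi'\psi'^\dagger$ has rank two, and Eq. (A1) holds for these two vectors. The number $|W(\psi',\psi)|$ depends only on $\rho$ and is shift invariant. By ergodicity it is a nonzero constant. Therefore

$$|\Gamma_{jl}|\le\sqrt{\rho_{jj}\rho_{ll}}\,/\,|W|\in L^1 .$$

On the other hand, Eq. (B2) expresses $\Gamma_{jl}$ as an analytic function plus the Cauchy transform of a finite atomic measure $\mu_{jl}$. Such a transform belongs to the Hardy space $H^{1/2}$. If its boundary values are integrable, Smirnov's theorem places it in $H^1$ [19]. The Fourier coefficients of $\mu_{jl}$ then tend to zero in one direction, so by Wiener's theorem $\mu_{jl}$ has no atoms. Thus every $\mu_{jl}$ vanishes, and $\Gamma$ is analytic across the real axis. This means $\Xi=0$, contradicting Eq. (B1). ∎

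Let $\mathcal G$ be the set of $\theta$ at which both $U$ and $\hat U$ have Bloch pairs. We claim that

$$N_{\rm ac}(\mathcal G)=N_{\rm pp}(\mathcal G)=0.\tag{B3}$$

*Point spectrum.* Suppose $\hat U(k')$ has an eigenvector at $\theta\in\mathcal G$, with $2k'\notin\omega\mathbb Z+2\pi\mathbb Z$. It gives solutions $\psi_j=e^{ik'j}g(\phi+\omega j)$ and $\bar\psi$, with $g\in L^2$. They are independent, because $\bar\psi=c(\phi)\psi$ would require $c(\phi+\omega)=e^{2ik'}c(\phi)$ with $|c|=1$. Then $\rho=\psi\psi^\dagger+\bar\psi\psi^{\mathsf T}$ contradicts Lemma 2. Exchanging the roles of $U$ and $\hat U$ excludes eigenvalues of $U(\phi)$ in $\mathcal G$ for all but countably many $\phi$.

*Absolutely continuous spectrum.* Let $\rho(\phi,\theta)$ be the matrix of densities of the absolutely continuous spectral measures. For almost every $\theta$, it is covariant, satisfies $K\rho=0$ and has $\rho_{00}\in L^1$. Its rank is the absolutely continuous multiplicity.

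Cutting one bond in $\cos\hat p$ changes $U$ by a trace class operator and splits it into two half-line unitaries. Trace class perturbations preserve the absolutely continuous part of a unitary up to equivalence [20]. So the rank is $m_++m_-$, the sum of the half-line multiplicities. By the same theorem, $m_\pm$ do not depend on the position of the cut, so they are constant almost everywhere in $\phi$. Reflection gives $m_+=m_-$. The rank is therefore even, and Lemma 2 forces it to be zero. This proves Eq. (B3).

## Appendix C: Construction of Bloch pairs

**Lemma 3.** *Assume (O) or (G), and take $s$ and then $\delta$ small. Let $z(\sigma)$ be a real, 2-Lipschitz family in $|z-z_0|\le\delta/2$, indexed by a subset of a unit interval. Suppose that*

$$|\bar\kappa(z(\sigma))-\bar\kappa(z(\sigma'))|\ge c_0|\sigma-\sigma'|$$

*for some $c_0>0$. For admissible $\alpha$ with small $h$, a Bloch pair exists for all $\sigma$ outside a set of measure $e^{-c/|h|}$. Its momentum satisfies $qk=\kappa_\infty$ mod $2\pi$, where $\kappa_\infty-\bar\kappa\to0$ in Lipschitz norm as $h\to0$. The estimates are uniform over such families.*

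*Proof.* Let $\|F\|_r=\sum_m|F_m|e^{r|m|}$, with Fourier coefficients taken on the center line of $\mathcal S$. Put $d=|\sin\kappa_0|$. For small $s$, the norm $\|\kappa-\kappa_0\|_{0.9s}$ is below $d/9$ at $z_0$. For small $\delta$, it is below $d/8$ on the whole ball.

*Step 1: removing the off-diagonal entries.* Write $M_{ij}$ for the entries of $M_q$. Conjugate by

$$Z=(1-ww')^{-1/2}\begin{pmatrix}1&w'\\w&1\end{pmatrix},$$

that is, replace $M_q(\phi)$ by $Z(\phi+h)^{-1}M_q(\phi)Z(\phi)$. The new lower left entry vanishes if

$$w(\phi+h)-e^{-2i\kappa_0}w=\frac{M_{21}}{M_{11}}+\Big(\frac{M_{22}}{M_{11}}-e^{-2i\kappa_0}\Big)w-\frac{M_{12}}{M_{11}}\,w\,w(\phi+h).$$

We solve the projection of this equation onto the modes $|m|\le d/|h|$. For these modes, $|e^{imh}-e^{-2i\kappa_0}|\ge d$. The coefficient of $w$ on the right has norm at most $e^{d/4}-1+o(1)<d/2$, and the other coefficients are $o(1)$ by Eq. (A3). The contraction principle gives a solution with $\|w\|_{0.9s}=o(1)$, holomorphic in $z$. The equation for $w'$ is independent of $w$ and is solved in the same way.

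The residuals contain only modes $|m|>d/|h|$. In the norm $\|\cdot\|_{0.1s}$, the new off-diagonal entries are therefore at most $e^{-0.8sd/|h|}$. The upper left entry is $e^{i\kappa_*}$, with $\|\kappa_*-\kappa\|_{0.9s}=o(1)$.

*Step 2: making the diagonal constant.* Solve

$$Y(\phi+h)-Y(\phi)=\kappa_*-\langle\kappa_*\rangle,\qquad\langle Y\rangle=0.$$

For $|mh|\le\pi$ we have $(e^{imh}-1)^{-1}=(imh)^{-1}+O(1)$. For larger $|m|$, Eq. (2) bounds this factor by $Cm^6$, so these modes contribute $O(1)$ on the smaller strip.

Thus $hY$ differs by $O(\delta)+o(1)$ from the zero-mean primitive of $\kappa(q\phi;z_0)-\kappa_0$. That primitive is real on the real axis, so its imaginary part on the smaller strip is at most $1.1sd/9$. For small $\delta$ and $h$, it follows that $|\operatorname{Im}Y|\le0.14sd/|h|$.

Conjugation by $\Lambda(Y)$ therefore enlarges the off-diagonal entries by at most $e^{0.28sd/|h|}$. The result has the form $\Lambda(\kappa^{(0)})e^{F^{(0)}}$, with $F^{(0)}$ traceless and bounded by $e^{-sd/(2|h|)}$. Also, $\kappa^{(0)}=\langle\kappa_*\rangle$ tends to $\bar\kappa$ uniformly on the ball. Cauchy's estimates give the corresponding Lipschitz bounds in $\sigma$.

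*Step 3: iteration.* From now on the norms include the Lipschitz seminorm in $\sigma$. Set

$$\epsilon_0=e^{-sd/(3|h|)},\qquad\epsilon_{n+1}=\epsilon_n^{3/2},\qquad r_n=\frac{s(1+2^{-n})}{40},\qquad m_n=\frac{|\ln\epsilon_n|}{r_n-r_{n+1}}.$$

Suppose we have reached $\Lambda e^{F}$, with $\Lambda=\Lambda(\kappa^{(n)})$ and $\|F\|_{r_n}\le\epsilon_n$. Discard those $\sigma$ for which

$$\operatorname{dist}(2\operatorname{Re}\kappa^{(n)}+mh,\,2\pi\mathbb Z)<\epsilon_n^{1/16}\quad\text{for some }|m|\le m_n.\tag{C1}$$

The difference quotients of $\operatorname{Re}\kappa^{(n)}$ are at least $c_0/2$ in modulus, so the discarded set has measure at most $Cm_n\epsilon_n^{1/16}$. On the remaining set, solve

$$\Lambda^{-1}V(\phi+h)\Lambda-V(\phi)=F_{|m|\le m_n}-\langle F\rangle_{\rm diag}.$$

By Eqs. (2) and (C1), all divisors are at least $C^{-1}\epsilon_n^{1/16}$. Hence $\|V\|_{r_n}\le C\epsilon_n^{7/8}$.

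Conjugate by $e^V$ and absorb $\langle F\rangle_{\rm diag}$ into $\Lambda$. This changes $\kappa^{(n)}$ by $O(\epsilon_n)$. The truncated modes contribute at most $\epsilon_n^2$ in $\|\cdot\|_{r_{n+1}}$, and the quadratic terms at most $C\epsilon_n^{7/4}$. Their sum is below $\epsilon_{n+1}$, which closes the induction.

The conjugations converge on the strip of half-width $s/40$, and the total discarded measure is exponentially small. In the limiting frame $M_q=\Lambda(\kappa_\infty)$. Since $|\kappa_\infty-\kappa^{(n)}|\le C\epsilon_n$, we also have $2\operatorname{Re}\kappa_\infty\notin h\mathbb Z+2\pi\mathbb Z$.

*Step 4: reality of the momentum.* In the limiting frame, $M(\phi+h)\Lambda(\kappa_\infty)=\Lambda(\kappa_\infty)M(\phi)$. Comparing Fourier coefficients shows that $M=\Lambda(k)$ is constant, with $qk=\kappa_\infty$ mod $2\pi$. The frame therefore consists of waves $e^{\pm ikj}g_\pm(\phi+\omega j)$.

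The map $\psi_j\mapsto\overline{\psi_{-j}}$ sends $E(\phi)$ to $E(-\bar\phi)$ and preserves the strip. It produces a wave of the same form with momentum $\bar k$. Expanding this wave in the frame shows that $\bar k-k$ or $\bar k+k$ lies in $\omega\mathbb Z+2\pi\mathbb Z$. The second case contradicts the nonresonance of $\operatorname{Re}\kappa_\infty$. The first case forces $k$ to be real. ∎

## Appendix D: Proof of the Proposition

At $\alpha=1/q$ and $(a_0,b_0)$, the point $\theta_0$ lies in the support of $N$. Weak continuity gives $N(I)\ge c$ for small $B$ and $h$.

*Part (i).* The gap at $\theta=\pi$ persists for nearby parameters. For $0<\nu<1$, define the quantile

$$\theta_\nu(a,b)=\inf\{\theta:N((-\pi,\theta])\ge\nu\}.$$

At rational $\alpha$, the ordered Bloch eigenphases are 1-Lipschitz in each of $a$ and $b$, by the Hellmann–Feynman formula. The same is then true of $\theta_\nu$. This property passes to irrational $\alpha$ by weak continuity.

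Fix $\nu$ and $b$. Consider the family $a\mapsto(\theta_\nu(a,b),a,b)$, restricted to those $a$ with $\theta_\nu\in I$. For small $I$ and $B$, the first inequality in Eq. (3) gives the hypothesis of Lemma 3, uniformly in $\nu$ and $b$. So $U$ has a Bloch pair at $\theta_\nu$, except for an exponentially small set of $a$. Varying $b$ instead, the second inequality gives the same conclusion for $\hat U$.

Lebesgue measure in $\nu$ is mapped to $N$ by $\theta_\nu$. Fubini's theorem therefore gives

$$\int_BN(I\setminus\mathcal G)\,da\,db\le e^{-c/|h|}.$$

Together with Eq. (B3), this proves Eq. (4). The argument is symmetric under duality.

*Part (ii).* Under (O), $\partial_\theta\kappa(X;z)$ has a fixed nonzero sign. Counting Bloch states at $\alpha=1/q$ gives $N(I)=|\bar\kappa(I)|/(\pi q)$.

Apply Lemma 3 with $\sigma=\theta$, and let $I'\subset I$ be the set that remains. On $I'$ define the absolutely continuous measure $d\mu=|d\kappa_\infty|/(\pi q)$. Lemma 3 and weak continuity give $N(I)-\mu(I')\to0$ uniformly on $B$.

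For each $\theta\in I'$ we have a wave $e^{ik(\theta)j}g_\theta(\phi+\omega j)$ at real $\phi$, together with its complex conjugate. Normalize $\langle|g_\theta|^2\rangle=1$. The Fourier coefficients of these two waves, and their translates, are exponentially decaying eigenvectors of $\hat U$ at the phases $\pm k(\theta)+m\omega$.

At a given phase $k$, nonresonance ensures that distinct eigenvectors of this kind have distinct $\theta$. They are therefore orthogonal. Let $\mathcal P(k)$ project on their span. Summing over translates gives, for every bounded function $\varphi$ of the quasienergy,

$$\int\frac{dk}{2\pi}\,[\varphi(\hat U)\mathcal P]_{n0}=\int_{I'}\varphi(\theta)\,\big\langle e^{-in\phi}|g_\theta(\phi)|^2\big\rangle\,d\mu(\theta).\tag{D1}$$

The case $n=0$, $\varphi=1$ shows that these eigenvectors have total weight $\mu(I')$.

Duality maps the covariant projection $\mathcal P$ to a covariant projection $\tilde{\mathcal P}(\phi)$ that commutes with $U(\phi)$. The left side of Eq. (D1) is the $n$-th Fourier coefficient of $[\varphi(U)\tilde{\mathcal P}]_{00}(\phi)$. Hence, for almost every $\phi$, the vector $\tilde{\mathcal P}|0\rangle$ has spectral measure $|g_\theta(\phi)|^2d\mu(\theta)$, which is absolutely continuous. Thus $N_{\rm ac}(I)\ge\mu(I')$. ∎

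## Appendix E: Conditions (O) and (G) at α = 1/3

Put $y=\cos X$ and $y'=\cos P$. The Bessel series give $u_c=r_0-r_2y^2$ and $v_c=r_1y$, with the following coefficients.

| $c$ | $r_0=\frac13[1+2\cos\frac{\sqrt3c}2]$ | $r_1\simeq2J_3$ | $r_2\simeq4J_6$ | $\partial_cr_0$ | $\partial_cr_1$ |
|---|---|---|---|---|---|
| 2.3 | 0.0608 | 0.360 | 0.0106 | −0.527 | 0.358 |
| $a_*$ | 0 | 0.403 | 0.0141 | −1/2 | not needed |
| 2.5 | −0.0399 | 0.433 | 0.0169 | −0.478 | 0.372 |

The largest omitted term is $-8J_9y^3$, with $J_9<2\times10^{-5}$. The bounds below allow for the omitted terms.

At $a=a_*$, write $f_a=-iy'Ae^{-i\varepsilon}$. Here $A(y')$ is even with $0.40<A<0.41$, and $\varepsilon(y')$ is odd with $|\varepsilon'|<0.0355$. Set $\xi=v_b/u_b=\tan\vartheta$. Since $|r_0|>r_2$ for both values of $b$, the function $u_b$ has no zero and $\xi(y)$ has nonzero derivative on $[-1,1]$. Also $1.42<\max|\vartheta|<1.45$. Equation (6) becomes

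$$F=\tfrac13\sin\tfrac{3\theta}2+y'A\,u_b\sqrt{1+\xi^2}\,\cos\big(\tfrac\theta2-\varepsilon-\vartheta\big).\tag{E1}$$

Because $|f_af_b|<0.41\times0.44<1/3$, there is no zero at $\theta=\pi$.

*The middle of the spectrum.* At $\theta=0$ the cosine in Eq. (E1) never vanishes. The zero set is $y'=0$, where $\partial_\theta F=1/2$. This is (O), with $\kappa\equiv\pi/2$.

*The grid.* At $\theta=2\pi/3$ the line $y'=0$ remains, with $\partial_\theta F=-1/2$ on it. The cosine has one simple zero in $y$, located at

$$\xi=-\tan(\pi/6+\varepsilon).$$

This defines $X=\chi(P)$. Along this curve,

$$0.53<|\xi|<0.63,\qquad|y|<0.11,\qquad|d\xi/dy'|<0.05,\qquad|d^2\xi/dP^2|<0.06.$$

Write $dX/d\xi=u_bw$. In terms of the coefficients at $c=b$,

$$w\simeq-\frac{r_0-r_2y^2}{r_1(r_0+r_2y^2)\sqrt{1-y^2}}.$$

On the stated range this gives

$$2.2<|w|<2.9,\qquad|dw/d\xi|<0.1,\qquad|dX/d\xi|<0.18,\qquad|d^2X/d\xi^2|<0.01.$$

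Hence $|\chi''|<0.011$. By the Cauchy–Schwarz inequality, $\sum|m\chi_m|\le(\pi/\sqrt3)\max|\chi''|<0.02$. Since $\sin\chi_0>0.99$, the line $\chi$ is nearly straight.

*The first inequality in Eq. (3).* Let $Q=u_b+\sqrt3v_b$. On $y'=0$ we have $\partial_{y'}F=A(0)Q/2$ and $\partial_aF=(\sqrt3u_b-v_b)/4$. Implicit differentiation gives

$$\frac{\partial_\theta\bar\kappa}{\partial_a\bar\kappa}=\frac{2\sqrt3\,\langle1/Q\rangle}{1-4\langle u_b/Q\rangle}.$$

Factor $Q=(y-y_0)\tilde Q$, with $|y_0|<0.11$ and $\tilde Q\simeq\sqrt3r_1-r_2(y+y_0)$. On the shifted contour, $\langle(y-y_0)^{-1}\rangle=0$. So for any analytic $\varphi$,

$$\Big|\Big\langle\frac{\varphi(y)}{y-y_0}\Big\rangle\Big|\le\max_{[-1,1]}|\varphi'|.$$

Taking $\varphi=1/\tilde Q$ and $\varphi=u_b/\tilde Q$ gives $|\langle1/Q\rangle|<0.04$ and $|\langle u_b/Q\rangle|<0.06$. The ratio is therefore below $0.2$ in modulus.

*The second inequality in Eq. (3).* Differentiating Eq. (E1) along the vertical line gives

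$$\partial_b\bar\chi=\big\langle w\xi\,(\partial_bu_b-u_b\,\partial_b\ln|v_b|)\big\rangle,$$

$$\partial_\theta\bar\chi=\frac12\Big\langle(1+\xi^2)\frac{dX}{d\xi}\Big\rangle+\frac12\Big\langle\frac{w\sqrt{1+\xi^2}}{y'A}\Big\rangle.$$

The integrand of $\partial_b\bar\chi$ has a fixed sign, so $|\partial_b\bar\chi|>2.2\times0.53\times0.44>0.5$.

The first term of $\partial_\theta\bar\chi$ is below $0.13$ in modulus. For the second, note that $\langle1/(y'A)\rangle=0$, since the integrand is odd under $P\to P+\pi$. We may therefore subtract the value of the numerator at $y'=0$ and return to the real contour. The $\xi$-derivative of the numerator is below $1.7$ in modulus, so this term is at most $\frac12\times1.7\times0.05/0.40<0.11$.

Thus $|\partial_\theta\bar\chi|<0.24<|\partial_b\bar\chi|$, which completes the verification of (G).

## References

[1] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980); S. Jitomirskaya, Ann. Math. **150**, 1159 (1999).

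[2] A. Avila, S. Jitomirskaya, and C. A. Marx, Invent. Math. **210**, 283 (2017).

[3] X.-C. Zhou, Y. Wang, T.-F. J. Poon, Q. Zhou, and X.-J. Liu, arXiv:2212.14285; X.-C. Zhou *et al.*, arXiv:2503.24380.

[4] T. Liu, X. Xia, S. Longhi, and L. Sanchez-Palencia, SciPost Phys. **12**, 027 (2022).

[5] X. Yang, L. Li, and Q. Zhou, arXiv:2601.20081.

[6] M. Gonçalves, B. Amorim, E. V. Castro, and P. Ribeiro, arXiv:2206.13549.

[7] P. Qin, C. Yin, and S. Chen, Phys. Rev. B **90**, 054303 (2014).

[8] P. Leboeuf, J. Kurchan, M. Feingold, and D. P. Arovas, Phys. Rev. Lett. **65**, 3076 (1990); R. Artuso *et al.*, Phys. Rev. Lett. **69**, 3302 (1992).

[9] Y. Zhang, B. Zhou, H. Hu, and S. Chen, arXiv:2203.08004.

[10] F. Borgonovi and D. Shepelyansky, Europhys. Lett. **29**, 117 (1995).

[11] T. Shimasaki *et al.*, arXiv:2203.09442.

[12] R. Ketzmerick, K. Kruse, and T. Geisel, Physica D **131**, 247 (1999).

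[13] T. Prosen, I. I. Satija, and N. Shah, Phys. Rev. Lett. **87**, 066601 (2001).

[14] A. Avila, Acta Math. **215**, 1 (2015).

[15] L. Ge and S. Jitomirskaya, *Hidden subcriticality, symplectic structure, and universality of sharp arithmetic spectral results for type I operators*, preprint (2024); X. Li, Z. Wang, J. You, and Q. Zhou, arXiv:2606.29154.

[16] B. Helffer and J. Sjöstrand, Mém. Soc. Math. France **40** (1990); K. Bjerklöv and R. Krikorian, J. Spectr. Theory **11**, 1215 (2021).

[17] E. I. Dinaburg and Ya. G. Sinai, Funct. Anal. Appl. **9**, 279 (1975); X. Hou and J. You, Invent. Math. **190**, 209 (2012).

[18] A. Y. Gordon, S. Jitomirskaya, Y. Last, and B. Simon, Acta Math. **178**, 169 (1997); S. Jitomirskaya and I. Kachkovskiy, Math. Res. Lett. **23**, 431 (2016).

[19] P. L. Duren, *Theory of $H^p$ Spaces* (Academic Press, New York, 1970).

[20] M. Sh. Birman and M. G. Krein, Dokl. Akad. Nauk SSSR **144**, 475 (1962).
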